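\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,physics,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\tilde{\varepsilon}}
\newcommand{\cq}{\mathrm{cq}}
\newcommand{\QQ}{\mathrm{qq}}
\newcommand{\QC}{\mathrm{qc}}
\newcommand{\Du}{D_{\mathrm{u}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Stability of Classically Replaceable Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum operations next to a state preparation or a measurement can sometimes be traded for classical processing. Liu, Zhang, and Ma characterized these classically replaceable operations (CROs) by exact identities, which a real device satisfies only approximately. In this work, we strengthen their criteria to optimal inequalities, valid for every channel and every projective measurement. An operation that is replaceable with error $\eps$ before a measurement lies within diamond distance $(\eps+\sqrt{4\eps-3\eps^2})/2$ of an exact CRO, and this is the best dimension-free bound at every $\eps$. After a state preparation, the bound is $d\eps/(1+d\eps)$ in dimension $d$, and the dependence on $d$ is necessary. For a unitary gate before a measurement, the bound improves to $2\eps$, even if the error is assessed without a reference system, and deterministic processing is then optimal up to third order in $\eps$. The constant $2$ is optimal for projective measurements. For rank-one measurements and small errors, the optimal constant lies between $4/3$ and $75/46$. The same interval contains the distance constant of the diagonal matrices, which improves the long-standing bounds $\sqrt{3/2}$ and $2$.
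\end{abstract}

\section{Introduction}
Quantum devices promise advantages in communication and computation, but each quantum gate adds noise and cost. Classical data can be handled almost perfectly. It therefore pays to move as much of a protocol as possible to the classical side. A well-known example is the security proof of quantum key distribution by Shor and Preskill, where entanglement distillation turns into classical error correction and privacy amplification~\cite{SP}.

Liu, Zhang, and Ma made this practice systematic by introducing classically replaceable operations (CROs)~\cite{LZM}. Let $\Delta$ be the dephasing operation. Their main result states that an operation $O$ is replaceable after a state preparation, between two quantum stages, or before a measurement if and only if $O\circ\Delta$, $O$, or $\Delta\circ O$, respectively, equals $\Delta\circ O\circ\Delta$. They extended the criteria to projective measurements, and showed that in the rank-one case a replaceable unitary needs only deterministic processing.

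The same identities appear in the resource theory of coherence, where the first and the third define maximally incoherent operations (MIO) and detection-incoherent operations~\cite{LHL,TEZP}. In that setting, Theurer \emph{et al.} quantified how far the measurement statistics of an operation are from incoherent ones~\cite{TEZP}, and related distances are used for the coherence of measurements~\cite{BJN}. D\'iaz \emph{et al.} related the robustness of coherence of a channel to that of its outputs~\cite{Diaz}. For unitaries, Pucha{\l}a \emph{et al.} showed that the diamond distance between two von Neumann measurements equals that between the corresponding unitaries, optimized over phases~\cite{PPKK}.

These results leave open how stable the characterization of CROs is. An exact identity says nothing about an operation that violates it slightly. Moreover, a replacement error sees only part of an operation, because either the input or the output is classical. One would like to know whether a small error forces the whole operation to be close to an exact CRO. The answer is useful for many qubits only if it does not deteriorate with the dimension.

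In this work, we answer this question in all three scenarios, with matching examples. At zero error, our inequalities reduce to Theorems~1 and~2 of Ref.~\cite{LZM}. Although the three exact criteria look symmetric, their stability is very different. For unitary gates, we obtain a linear bound and a sharp robust form of deterministic replacement. The best constant in the linear bound is governed by a classical quantity in operator theory, the distance (or hyperreflexivity) constant of a block-diagonal algebra. This constant is at most $2$~\cite{Ros}, a bound still in use~\cite{Ele}, and it equals $\sqrt{3/2}$ for the $3\times3$ diagonal matrices~\cite{DO,DL}. To our knowledge, these were the best bounds valid for the supremum over dimensions. We show that this supremum is exactly $2$ for block-diagonal matrices and lies in $[4/3,75/46]$ for diagonal matrices.

The rest of the paper proceeds as follows. Section~\ref{sc:def} defines approximate replacement. Section~\ref{sc:main} presents the main results and their extension to other measurements. Section~\ref{sc:const} studies the optimal constants for unitary gates, and Section~\ref{sc:con} concludes. Complete proofs are given in the appendices.

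\section{Approximate classical replaceability}\label{sc:def}
We begin with notation. Let $\mathcal H$ have finite dimension $d$, and write $[d]=\{0,\dots,d-1\}$. An operation, or channel, is a completely positive and trace-preserving (CPTP) map on $\mathcal H$. The operator, trace, and diamond norms are $\norm{\cdot}$, $\norm{\cdot}_1$, and $\norm{\cdot}_\diamond$. Distances between states or channels include the factor $1/2$. A unitary $U$ is identified with the channel $\Ad_U(\rho)=U\rho U^\dagger$.

Fix a projection-valued measure (PVM) $\{E_n\}_{n\in[m]}$ with nonzero projectors. As in Ref.~\cite{LZM}, measurement means this PVM, and state preparation sends $n$ to $\pi_n=E_n/\tr E_n$. Classical processing is a stochastic matrix $T$, with $T_{kn}\ge0$ and $\sum_kT_{kn}=1$. Define
\begin{equation}
\T(\rho)=\sum_n\tr(E_n\rho)\,\pi_n,\qquad
\mathcal C_T(\rho)=\sum_{k,n}T_{kn}\tr(E_n\rho)\,\pi_k .
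\end{equation}
In the \emph{rank-one case}, $E_n=\ketbra{n}$ and $\T=\Delta$.

The states $\pi_n$ are perfectly distinguishable, so a classical input or output can be modeled by inserting $\T$. We label the scenarios by $t\in\{\cq,\QQ,\QC\}$, according to whether the input and the output are classical or quantum. The visible part of $O$ in each scenario is
\begin{equation}
O_{\cq}=O\circ\T,\qquad O_{\QQ}=O,\qquad O_{\QC}=\T\circ O .
\end{equation}
We omit the scenario with classical input and classical output, where every operation is replaceable.

\begin{definition}[Approximate replacement]
The replacement error of $O$ in scenario $t$ is
\begin{equation}
\eps_t(O)=\min_T\tfrac12\norm{O_t-\mathcal C_T}_\diamond .
\end{equation}
The operations with $\eps_t(O)=0$ form the set $t\mathrm{CRO}$ of Ref.~\cite{LZM}. The defect of $O$ and its distance to this set are
\begin{equation}
\delta_t(O)=\tfrac12\norm{O_t-\T\circ O\circ\T}_\diamond,\qquad
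D_t(O)=\min_{M\in t\mathrm{CRO}}\tfrac12\norm{O-M}_\diamond .
\end{equation}
\end{definition}

The error $\eps_t$ describes the best classical substitute. The defect $\delta_t$ measures the violation of the exact criterion. The distance $D_t$ compares whole operations, and so remains meaningful wherever $O$ is placed in a circuit.

Before a measurement, one may also compare outcome statistics without a reference system. For $S\subseteq[m]$, put $E_S=\sum_{k\in S}E_k$ and $T_S=\sum_{k\in S}\sum_nT_{kn}E_n$. The \emph{unassisted error} is
\begin{equation}\label{eq:teps}
\teps(O)=\min_T\max_\rho\tfrac12\norm{\T\circ O(\rho)-\mathcal C_T(\rho)}_1
=\min_T\max_S\norm{O^\dagger(E_S)-T_S}.
\end{equation}
The second form holds because the total variation distance is the largest difference in the probability of an event. Clearly $\teps\le\eps_{\QC}$. We write $\eta(O)$ for the same minimum over deterministic $T$, whose entries are $0$ or $1$. In the rank-one case, $2\eps_{\QC}$ and $2\teps$ are the two measures of Ref.~\cite{TEZP}.

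\section{Mathematical Characterization of Approximate CRO}\label{sc:main}
We first treat arbitrary operations, then allow the replacement to use a different measurement, and finally specialize to unitary gates.

\subsection{Quantitative Criteria for CRO}
The bound before a measurement involves the function
\begin{equation}
\omega(\eps)=\frac{\eps+\sqrt{4\eps-3\eps^2}}{2},\qquad 0\le\eps\le1 .
\end{equation}
It is concave with $\omega'(1)=0$, so it increases from $\omega(0)=0$ to $\omega(1)=1$. For small $\eps$, $\omega(\eps)=\sqrt\eps+O(\eps)$.

\begin{theorem}\label{thm:main}
For any PVM, any operation $O$, and any scenario $t$, we have $\eps_t\le\delta_t\le2\eps_t$. Moreover,
\begin{itemize}
\item $\eps_{\cq}\le D_{\cq}\le d\eps_{\cq}/(1+d\eps_{\cq})$;
\item $\eps_{\QQ}=D_{\QQ}$;
\item $\eps_{\QC}\le D_{\QC}\le\omega(\eps_{\QC})$.
\end{itemize}
\end{theorem}

The criteria of Ref.~\cite{LZM} are the special case $\eps_t=0\Leftrightarrow\delta_t=0$. The next theorem shows that the upper bounds are optimal, already for the computational basis.

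\begin{theorem}\label{thm:opt}
In the rank-one case, the following statements hold.
\begin{enumerate}
\item For each $t$, the factor $2$ in $\delta_t\le2\eps_t$ is the smallest one valid in all dimensions.
\item Let $d\ge3$ and $\eps=1/n$, with an integer $2\le n\le d$. There is an operation with
\[
\eps_{\cq}\le\eps,\qquad D_{\cq}\ge\frac{(d-2)\eps}{1+(d-2)\eps}.
\]
\item Let $d=2N$ and $\eps=k/N$, with integers $0<k<N$. There is an operation with
\[
\eps_{\QC}\le\eps,\qquad D_{\QC}\ge\omega(\eps)-3/\sqrt N .
\]
\end{enumerate}
In particular, for every $\eps\in[0,1]$, the supremum of $D_{\QC}(O)$ over all dimensions and all $O$ with $\eps_{\QC}(O)\le\eps$ equals $\omega(\eps)$.
\end{theorem}

The proofs are in Appendices~\ref{ap:main} and~\ref{ap:opt}, and we outline the ideas here. The comparison of $\eps_t$ with $\delta_t$ and the qq case are elementary. For cq, we mix $O$ with a channel that cancels the unwanted part of each output. For qc, a minimax argument reduces the problem to one entangled input. We then filter the reference system, conditioned on the outcome, and restore the missing weight incoherently. The matching example loses weight $\eps$ on some outcomes and gains it on another. Their locations depend on a Fourier label that no qcCRO can reveal in its outcome distribution.

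The two theorems separate the scenarios. Before a measurement, an approximately replaceable operation is close to an exactly replaceable one in any dimension. The usual argument through continuity of the Stinespring dilation~\cite{KSW} gives a bound of about $\sqrt{2\eps}$ here, whereas $\omega$ is exact. After a state preparation, taking $n=\lfloor\sqrt d\rfloor$ gives $\eps_{\cq}\to0$ and $D_{\cq}\to1$. An operation can thus be almost perfectly replaceable and almost perfectly distinguishable from every cqCRO, that is, from every MIO.

\subsection{Extension to General Measurements}
The bound for qc follows from a statement about a single target measurement, which may be any positive operator-valued measure (POVM).

\begin{lemma}\label{lem:repair}
Let $\{F_n\}_{n\in[m]}$ be a POVM and $\mathcal F(\rho)=\sum_n\tr(F_n\rho)\pi_n$. If $\frac12\norm{\T\circ O-\mathcal F}_\diamond\le\eps\le1$, then there is a channel $M$ with
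\begin{equation}
\T\circ M=\mathcal F,\qquad \tfrac12\norm{O-M}_\diamond\le\omega(\eps).
\end{equation}
\end{lemma}

Its proof uses the geometric-mean filter and the tightened gentle measurement estimate that Regula, Lami, and Datta developed for smoothing states~\cite{RLD}. What we add is the passage to a channel with an exactly prescribed measurement, and the proof that no other construction does better.

Applying the lemma to the best allowed target, and using contractivity of the diamond norm for the lower bound, gives the following.

\begin{corollary}
Let $\mathfrak F$ be a nonempty closed set of channels $\mathcal F$ of the above form, and put $\eps=\min_{\mathcal F\in\mathfrak F}\frac12\norm{\T\circ O-\mathcal F}_\diamond$. The distance from $O$ to $\{M\in\mathrm{CPTP}\mid\T\circ M\in\mathfrak F\}$ lies between $\eps$ and $\omega(\eps)$.
\end{corollary}

For instance, $\mathfrak F$ can consist of all classical post-processings of a noisy detector. It can also describe measurements in local or Clifford bases followed by classical processing. This covers the sets $\mathrm{qcCRO}_{\mathcal U}$ of Ref.~\cite{LZM} for every closed unitary ensemble $\mathcal U$.

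\subsection{Deterministic Replacement of Unitary Gates}
For a general operation, the reference system is essential. Appendix~\ref{ap:ref} gives operations with $\teps\to0$ and $\eps_{\QC}\ge1/2$. Unitary gates are much more rigid. Let $\Du(U)$ be the diamond distance from $U$ to the set of \emph{unitary} qcCROs.

\begin{theorem}\label{thm:unitary}
For any PVM and any unitary $U$,
\begin{equation}\label{eq:chain}
\teps(U)\le\eps_{\QC}(U)\le D_{\QC}(U)\le\Du(U)\le2\teps(U).
\end{equation}
If $\teps(U)=\frac12\sin2\theta$ with $0\le\theta<\pi/4$, then a permutation of the outcomes replaces $U$ with unassisted error at most $\sin\theta$. Hence
\begin{equation}\label{eq:det}
\teps\le\eta\le\sin\left(\tfrac12\arcsin2\teps\right)=\teps+\tfrac12\teps^{\,3}+O(\teps^{\,5}).
\end{equation}
The upper bound in Eq.~\eqref{eq:det} is attained for every $\teps<1/2$. At $\teps=1/2$, it is possible to have $\eta=\Du=1$.
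\end{theorem}

The proof is in Appendix~\ref{ap:unitary}. Counting ranks extracts one permutation from an optimal stochastic matrix. A form of the Davis--Kahan $\sin2\theta$ theorem~\cite{DK} controls the error of this permutation on every event. Averaging over events and taking a polar decomposition, as in Christensen's perturbation theory~\cite{Chr}, produces an exactly replaceable unitary.

Theorem~\ref{thm:unitary} is relevant to virtual gates. Suppose that the outcome statistics of a gate can be reproduced classically within $\teps<1/2$ on every input. Then a relabeling of the outcomes works almost as well as the best random processing. Furthermore, the gate can be exchanged for an exactly replaceable unitary anywhere in a circuit, including on entangled inputs, at a cost of at most $2\teps$.

In the rank-one case, the same relation between random and deterministic processing holds after a state preparation, but the linear bound does not. For even $d\ge4$, Grover's reflection has $\eps_{\cq}\le2/\sqrt d$, while its distance from every unitary cqCRO is at least $1/2$. Both facts are shown in Appendix~\ref{ap:cqu}.

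\section{Characterization of Weak Irreplaceability}\label{sc:const}
Equation~\eqref{eq:chain} shows that four measures of the irreplaceability of a gate agree within a factor of two. We now ask whether this factor is needed for gates that are nearly replaceable.

\begin{definition}[Stability constant]
Let
\begin{equation}
K=\lim_{s\to0^+}\sup\left\{\frac{\Du(U)}{\teps(U)}\;\middle|\;0<\teps(U)\le s\right\},
\end{equation}
where the supremum also runs over all dimensions and PVMs. Let $K_1$ be the same quantity restricted to rank-one PVMs.
\end{definition}

\begin{theorem}\label{thm:K}
$K=2$, while $4/3\le K_1\le75/46<1.631$.
\end{theorem}

Degenerate measurements are thus strictly less stable than nondegenerate ones, a difference that the exact criteria do not show. To see where the constants come from, define for an operator $A$
\begin{equation}
\dist(A)=\min_{B:\,[B,E_n]=0\ \forall n}\norm{A-B},\qquad
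\beta(A)=\max_S\norm{E_SA(\I-E_S)} .
\end{equation}
Since $\norm{[A,E_S]}$ is the larger of the norms of the two off-diagonal corners, $\beta(A)=\max_S\norm{[A,E_S]}$. For a gate $e^{isA}$ with small $s$, the first quantity governs $\Du$ and the second governs $\teps$. The supremum of $\dist(A)/\beta(A)$ is the distance constant mentioned in the Introduction.

\begin{theorem}\label{thm:dist}
The ratio of $\dist$ to $\beta$ has the following properties.
\begin{enumerate}
\item In the rank-one case, $\dist(A)\le\frac{75}{46}\beta(A)$ for every complex matrix $A$.
\item In the rank-one case, for every $c<4/3$ there is a Hermitian matrix $A$ with $\dist(A)>c\,\beta(A)$.
\item For every $m\ge2$, there are an $m$-outcome PVM and a Hermitian $A$ with $\dist(A)\ge1-1/m$ and $\beta(A)\le1/2+1/\sqrt m$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Appendix~\ref{ap:dist}. The classical bound $\dist\le2\beta$ amounts to choosing the event $S$ uniformly at random. To improve it, we correlate $S$ with an optimal dual witness through a Gaussian vector. We analyze the result by separating its linear part, following Rietz's proof of Grothendieck's inequality~\cite{Rietz}. For degenerate measurements, anticommuting blocks rule out any such gain.

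\section{Conclusion}\label{sc:con}
We have strengthened the criteria for classical replaceability to inequalities with optimal dependence on the error. Replaceability before a measurement is stable in every dimension, with exact modulus $\omega$. Replaceability after a state preparation is stable only when the error is small compared with $1/d$. For unitary gates before a measurement, stability is linear, no reference system is needed, and randomness reduces the unassisted error only at third order.

Several questions remain. We have not determined the exact value of $K_1$ or of the distance constant of the diagonal matrices. The optimality in Theorem~\ref{thm:K} refers to the unassisted error, and a smaller constant might relate $\Du$ to $\eps_{\QC}$. Finally, as in Ref.~\cite{LZM}, we have not restricted the computational cost of the classical processing. It would be useful to know when the nearby exact CRO has an efficient circuit.

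\appendix
\section{Proof of Lemma~\ref{lem:repair} and Theorem~\ref{thm:main}}\label{ap:main}
\subsection{Proof of Lemma~\ref{lem:repair}}
\begin{proof}
We first reduce the problem to a fixed input. Let $J(O)=\sum_{ij}\ketbra{i}{j}\otimes O(\ketbra{i}{j})$. For any two channels~\cite{Wat},
\begin{equation}
\tfrac12\norm{O-M}_\diamond=\max\left\{\tr[\Omega(J(O)-J(M))]\;\middle|\;0\le\Omega\le\rho\otimes\I\text{ for some state }\rho\right\}.
\end{equation}
The feasible $\Omega$ form a compact convex set. So do the channels $M$ with $\T\circ M=\mathcal F$, and $\mathcal F$ is one of them. By the minimax theorem, it suffices to find for each $\Omega$ one such $M$ with $\tr[\Omega(J(O)-J(M))]\le\omega(\eps)$. The minimum over $M$ is continuous in $\Omega$, and $(1-s)\Omega\le((1-s)\rho+s\I/d)\otimes\I$ for $0<s<1$. We may therefore assume that $\rho$ is invertible.

Write $\Omega=(\sqrt\rho\otimes\I)\Lambda(\sqrt\rho\otimes\I)$ with $0\le\Lambda\le\I$, and put
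\begin{equation}
\chi=(\sqrt\rho\otimes\I)J(O)(\sqrt\rho\otimes\I),\qquad
\chi_n=\tr_2[(\I\otimes E_n)\chi],\qquad
\tau_n=\sqrt\rho\,F_n^{\mathsf T}\sqrt\rho .
\end{equation}
On the input $(\sqrt\rho\otimes\I)\sum_i\ket{ii}$, the channels $O$, $\T\circ O$, and $\mathcal F$ output $\chi$, $\sum_n\chi_n\otimes\pi_n$, and $\sum_n\tau_n\otimes\pi_n$. The hypothesis gives $\sum_n\tr(\chi_n-\tau_n)_+\le\eps$, where the subscript denotes the positive part.

Next, we construct $M$. Let $H_n=\tau_n+(\chi_n-\tau_n)_+$, so that $\chi_n\le H_n$ and $\tau_n\le H_n$. As in Ref.~\cite{RLD}, define
\begin{equation}
G_n=H_n^{-1/2}\left(H_n^{1/2}\tau_nH_n^{1/2}\right)^{1/2}H_n^{-1/2},
\end{equation}
with inverses taken on the support. Then $G_nH_nG_n=\tau_n$, and hence $G_n\chi_nG_n\le\tau_n$. Since $H_n^{1/2}\tau_nH_n^{1/2}\le H_n^2$ and the square root is operator monotone, $0\le G_n\le\I$. Set $G=\sum_nG_n\otimes E_n$ and
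\begin{equation}
\chi'=G\chi G+\sum_n(\tau_n-G_n\chi_nG_n)\otimes\pi_n .
\end{equation}
We have $\chi'\ge G\chi G\ge0$ and $\tr_2[(\I\otimes E_n)\chi']=\tau_n$. In particular, $\tr_2\chi'=\rho$. Thus $J(M)=(\rho^{-1/2}\otimes\I)\chi'(\rho^{-1/2}\otimes\I)$ defines a channel with $M^\dagger(E_n)=F_n$, which means $\T\circ M=\mathcal F$.

Finally, we estimate the disturbance. The weight removed by the filter is
\begin{equation}
w=\tr[\chi(\I-G^2)]\le\sum_n\tr[H_n(\I-G_n^2)]=\sum_n\tr(H_n-\tau_n)\le\eps .
\end{equation}
Let $\ket v$ purify $\chi$. The operator $X=\ketbra v-G\ketbra v G$ is supported on a two-dimensional space. On that space, its trace is $w$ and its determinant is $\expval{G}{v}^2-\expval{G^2}{v}\le0$. Since $\expval{G}{v}\ge\expval{G^2}{v}=1-w$, the determinant is at least $-w(1-w)$. Therefore
\begin{equation}
\tr[\Lambda(\chi-\chi')]\le\tr[\Lambda(\chi-G\chi G)]\le\tr X_+
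\le\frac w2+\sqrt{\frac{w^2}4+w(1-w)}=\omega(w)\le\omega(\eps).
\end{equation}
The left side equals $\tr[\Omega(J(O)-J(M))]$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
The channel $\T\circ O\circ\T$ equals $\mathcal C_T$ for $T_{kn}=\tr[E_kO(\pi_n)]$, so $\eps_t\le\delta_t$. Now let $T$ be optimal, and put $\Phi=O_t-\mathcal C_T$. From $\T\circ\T=\T$ and $\T\circ\mathcal C_T\circ\T=\mathcal C_T$, we get
\begin{equation}
O_t-\T\circ O\circ\T=\Phi-\T\circ\Phi\circ\T .
\end{equation}
Composition with a channel does not increase the diamond norm, so $\delta_t\le2\eps_t$. For the same reason, $\norm{O_t-M_t}_\diamond\le\norm{O-M}_\diamond$, which gives $\eps_t\le D_t$.

The set qqCRO consists of the channels $\mathcal C_T$, so $D_{\QQ}=\eps_{\QQ}$. The upper bound on $D_{\QC}$ is Lemma~\ref{lem:repair} with $\mathcal F=\mathcal C_T$.

For cq, we use a mixing construction of the kind that underlies the robustness of coherence of channels~\cite{Diaz}. Let $\eps=\eps_{\cq}>0$, and put $\nu_n=\mathcal C_T(\pi_n)$ for an optimal $T$. The Hermitian operator $O(\pi_n)-\nu_n$ is traceless and has trace norm at most $2\eps$, so it is at most $\eps\I$. Hence
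\begin{equation}
\mathcal N(\rho)=\sum_n\tr(E_n\rho)\,\frac{\nu_n+\eps\I-O(\pi_n)}{d\eps}
\end{equation}
is a channel. The mixture $M=(O+d\eps\,\mathcal N)/(1+d\eps)$ sends $\pi_n$ to $(\nu_n+\eps\I)/(1+d\eps)$, which is a convex combination of the $\pi_k$. Thus $M$ is a cqCRO, and $\frac12\norm{O-M}_\diamond\le d\eps/(1+d\eps)$.
\end{proof}

\section{Optimality of the Criteria}\label{ap:opt}
We prove the three parts of Theorem~\ref{thm:opt} in turn. We use the following consequence of the triangle inequality. If two channels perform the same POVM and prepare $\mu_x$ and $\nu_x$, respectively, on outcome $x$, then their distance is at most $\max_x\frac12\norm{\mu_x-\nu_x}_1$.

\subsection{The Factor of Two}
Let $d$ be even, and let $\Pi_1,\Pi_2$ project onto the uniform superpositions of the two halves of the basis. Consider the constant channel with output $(\I+\Pi_1-\Pi_2)/d$. Comparison with the constant output $\I/d$ gives $\eps_{\cq},\eps_{\QQ}\le1/d$. Since $\norm{\Pi_j-\Delta(\Pi_j)}_1=2(1-2/d)$, we have $\delta_{\cq}=\delta_{\QQ}=2(1-2/d)/d$.

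For qc, let $\ket u$ be the uniform superposition of all basis states. Let $O$ measure $\{\ketbra u,\I-\ketbra u\}$ and prepare $\ket1$ or $\ket0$, respectively. Comparison with a fair coin gives $\eps_{\QC}\le1/2$. The input $\ket u$ gives $\delta_{\QC}\ge1-1/d$. Letting $d\to\infty$ proves part 1.

\subsection{Operations after a State Preparation}
Let $P=\sum_{i<n}\ketbra i$. Let $\Pi$ and $\Pi'$ project onto the uniform superpositions of $\ket0,\dots,\ket{n-1}$ and of $\ket1,\dots,\ket{d-1}$, respectively. Define
\begin{equation}
O(\rho)=\tr(\Pi\rho)\,\Pi'+\tr[(\I-\Pi)\rho]\ketbra0 .
\end{equation}
On each basis state, the output is within $1/n$ of $\ketbra0$. Thus $\eps_{\cq}\le1/n$.

Let $M$ be a cqCRO at distance $x$ from $O$, and put $Q=\I-\ketbra0$. The inputs $\Pi$ and $(P-\Pi)/(n-1)$ give
\begin{equation}
\tr[\Pi'M(\Pi)]\ge1-x,\qquad \tr[QM(P-\Pi)]\le(n-1)x .
\end{equation}
The operator $M(P)$ is diagonal, and $\Delta(\Pi')=Q/(d-1)$. Hence
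\begin{equation}
(d-1)(1-x)\le(d-1)\tr[\Pi'M(P)]=\tr[QM(P)]\le1+(n-1)x .
\end{equation}
This gives $x\ge(d-2)/(n+d-2)$, which is part 2.

\subsection{Operations before a Measurement}
Name the basis states $\ket{a_j},\ket{b_j}$, with $j$ taken modulo $N$. Let $\{\ket{f_x}\}_{x\in[2N]}$ be the Fourier basis, and let $I_x=\{x+1,\dots,x+N-k\}$ modulo $N$. Define
\begin{equation}
\ket{\alpha_x}=\frac1{\sqrt{N-k}}\sum_{j\in I_x}\ket{a_j},\qquad
\ket{\psi_x}=\sqrt{1-\eps}\ket{\alpha_x}+\sqrt\eps\ket{b_x},
\end{equation}
and $O(\rho)=\sum_x\expval{\rho}{f_x}\ketbra{\psi_x}$. The outcome distribution of $\ket{\psi_x}$ has weight $1/N$ on each $a_j$ with $j\in I_x$, and weight $\eps$ on $b_x$. It is at distance $\eps$ from the uniform distribution on the $a_j$. Thus $\eps_{\QC}\le\eps$.

Let $M$ be any qcCRO, and put $\mu_x=M(\ketbra{f_x})$. All Fourier states have the same diagonal, so all $\mu_x$ have the same diagonal $q$. Fix $c,s\ge0$ with $c^2+s^2=1$, and let $\ket{\phi_x}=c\ket{\alpha_x}+s\ket{b_x}$. The triangle inequality for the vector $\sqrt{\mu_x}\ket{\phi_x}$ gives
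\begin{equation}
\sqrt{\expval{\mu_x}{\phi_x}}\le c\sqrt{\textstyle\sum_{j\in I_x}q(a_j)}+\sqrt{q(b_x)} .
\end{equation}
Each $j$ belongs to a fraction $1-\eps$ of the sets $I_x$. By concavity, the average of the right side over $x$ is at most $c\sqrt{1-\eps}+1/\sqrt N$. For some $x$, therefore, $\expval{\mu_x}{\phi_x}\le c^2(1-\eps)+3/\sqrt N$. The input $\ket{f_x}$ and the test $\ketbra{\phi_x}$ show that
\begin{equation}
\begin{split}
\tfrac12\norm{O-M}_\diamond&\ge\left(c\sqrt{1-\eps}+s\sqrt\eps\right)^2-c^2(1-\eps)-3/\sqrt N\\
&=2cs\sqrt{\eps(1-\eps)}+s^2\eps-3/\sqrt N .
\end{split}
\end{equation}
The quadratic form in $(c,s)$ has largest eigenvalue $\omega(\eps)$, with a nonnegative eigenvector. This proves part 3. Letting $N\to\infty$ with $k/N$ tending to $\eps$ from below gives the last statement of Theorem~\ref{thm:opt} for $\eps>0$. The case $\eps=0$ is trivial.\qed

\subsection{Necessity of a Reference System}\label{ap:ref}
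On $m$ qubits, the Jordan--Wigner operators
\begin{equation}\label{eq:JW}
\gamma_j=Z^{\otimes j}\otimes X\otimes\I_2^{\otimes(m-j-1)},\qquad j\in[m],
\end{equation}
are real symmetric unitaries that anticommute and have zero diagonal. Let $O$ perform the POVM $\{(\I\pm\gamma_j)/(2m)\}$ and record the $2m$ outcomes in distinct basis states. Anticommutation gives $\sum_j[\tr(\rho\gamma_j)]^2\le1$. The outcome distribution is therefore within $\sum_j|\tr(\rho\gamma_j)|/(2m)\le1/(2\sqrt m)$ of uniform. Thus $\teps\le1/(2\sqrt m)$ with respect to the computational basis.

Now use a maximally entangled input and, given the outcome $(j,\pm)$, measure $\gamma_j$ on the reference. For $O$, the result is $\pm$ with certainty. For any $\mathcal C_T$, the conditional reference state is diagonal, and the test succeeds with probability at most $1/2$. Hence $\eps_{\QC}\ge1/2$.

\section{Replacement of Unitary Gates}\label{ap:unitary}
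We write $\operatorname{Re}Y=(Y+Y^\dagger)/2$. The next lemma is a version of the $\sin2\theta$ theorem~\cite{DK}, and we include a short proof.

\begin{lemma}\label{lem:round}
Let $Q$ be a projector, and let $B$ be Hermitian with $\norm{Q-B}\le\frac12\sin2\theta$, where $0\le\theta<\pi/4$. Let $P$ be the spectral projector of $B$ for $(1/2,\infty)$. Then $P$ and $Q$ have the same rank, and
\begin{equation}
\norm{Q-P}\le\sin\theta,\qquad \operatorname{Re}[(2Q-\I)(2P-\I)]\ge(\cos2\theta)\,\I .
\end{equation}
\end{lemma}
\begin{proof}
By Weyl's inequality, the ordered eigenvalues of $B$ and $Q$ differ by less than $1/2$. This proves the statement on ranks. Put $R=(2Q-\I)(2P-\I)$ and $C=|2B-\I|$. Since $2B-\I=(2P-\I)C$, we have $\norm{\I-RC}=2\norm{Q-B}\le\sin2\theta$.

Let $\ket x$ be a unit eigenvector of the unitary $R$, with eigenvalue $e^{i\varphi}$ and $|\varphi|\le\pi$. Then $|1-e^{i\varphi}\expval{C}{x}|\le\sin2\theta<1$, where $\expval{C}{x}\ge0$. The distance from $1$ to the ray of angle $\varphi$ is $|\sin\varphi|$ if $|\varphi|\le\pi/2$, and $1$ otherwise. Hence $|\varphi|\le2\theta$. Both inequalities follow, because $\norm{Q-P}=\frac12\norm{\I-R}$.
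\end{proof}

\subsection{Proof of Theorem~\ref{thm:unitary}}\label{ap:uproof}
\begin{proof}
Suppose that $\teps(U)=\frac12\sin2\theta<1/2$. Let $T$ be optimal in Eq.~\eqref{eq:teps}, and put $Q_S=U^\dagger E_SU$. We apply Lemma~\ref{lem:round} to $Q_S$ and $T_S$. The spectral projector is $E_{N(S)}$, where
\begin{equation}
N(S)=\Big\{n\;\Big|\;\sum_{k\in S}T_{kn}>\tfrac12\Big\}.
\end{equation}
The $m$ sets $N(\{k\})$ are nonempty by equality of ranks, and disjoint because $T$ is stochastic. They are subsets of $[m]$, so $N(\{k\})=\{\sigma(k)\}$ for a permutation $\sigma$, and $E_{\sigma(k)}$ has the rank of $E_k$. For any $S$, we have $N(S)\supseteq\sigma(S)$. Both $E_{N(S)}$ and $E_{\sigma(S)}$ have the rank of $E_S$, so $N(S)=\sigma(S)$. The lemma now gives, for all $S$,
\begin{equation}\label{eq:event}
\norm{Q_S-E_{\sigma(S)}}\le\sin\theta,\qquad
\operatorname{Re}[(2Q_S-\I)(2E_{\sigma(S)}-\I)]\ge(\cos2\theta)\,\I .
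\end{equation}
The first inequality says that the relabeling $n\mapsto\sigma^{-1}(n)$ has error at most $\sin\theta$, which proves Eq.~\eqref{eq:det}. At $\theta=0$, it shows that the unitary qcCROs are exactly the unitaries that permute the projectors $E_n$.

Next, we average over a uniformly random $S$. We have $2Q_S-\I=\sum_ks_kQ_{\{k\}}$ and $2E_{\sigma(S)}-\I=\sum_ks_kE_{\sigma(k)}$, with independent uniform signs $s_k$. The average of their product is
\begin{equation}
Y=\sum_kQ_{\{k\}}E_{\sigma(k)},\qquad\text{with }\norm Y\le1\text{ and }\operatorname{Re}Y\ge(\cos2\theta)\,\I>0 .
\end{equation}
Thus $Y$ is invertible, and $Y=W|Y|$ with $W$ unitary. The operator $Y^\dagger Y=\sum_kE_{\sigma(k)}Q_{\{k\}}E_{\sigma(k)}$ commutes with every $E_n$, and $Q_SY=YE_{\sigma(S)}$. Consequently,
\begin{equation}\label{eq:intertwine}
Q_SW=WE_{\sigma(S)} .
\end{equation}
Hence $V=UW$ satisfies $V^\dagger E_kV=E_{\sigma(k)}$ and is a qcCRO.

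For a unit eigenvector $\ket x$ of $W$ with eigenvalue $e^{i\varphi}$, we have $\cos\varphi\,\expval{\,|Y|\,}{x}\ge\cos2\theta$ and $0<\expval{\,|Y|\,}{x}\le1$. Thus $\cos\varphi\ge\cos2\theta$, and $\operatorname{Re}W\ge(\cos2\theta)\,\I$. On any pure input, including a reference system, the outputs of $U$ and $V$ have overlap at least $\cos2\theta$. Their trace distance is at most $\sin2\theta$, so $\Du\le2\teps$. This bound is trivial for $\teps\ge1/2$. The other inequalities in Eq.~\eqref{eq:chain} follow from the definitions and Theorem~\ref{thm:main}.

For sharpness, take a real qubit rotation with $U^\dagger\ket0=\cos\theta\ket0+\sin\theta\ket1$. The distance from $Q_{\{0\}}$ to the diagonal matrices is its off-diagonal entry $\sin\theta\cos\theta$, and it is attained at $\Delta(Q_{\{0\}})$. Thus $\teps=\frac12\sin2\theta$. The four deterministic maps have errors $\sin\theta$, $\cos\theta$, $1$, and $1$, so $\eta=\sin\theta$.

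For the threshold, let $U$ swap two qubits, and let the PVM measure the first qubit. Then $Q_{\{0\}}=\I_2\otimes\ketbra0$, whose distance from $\sum_nT_{0n}\ketbra n\otimes\I_2$ is $\max_n\max\{T_{0n},1-T_{0n}\}$. Hence $\teps=1/2$ and $\eta=1$. Unitary qcCROs are replaced deterministically, so $\Du\ge\eta=1$.
\end{proof}

\subsection{Unitary Gates after a State Preparation}\label{ap:cqu}
In the rank-one case, suppose that $\eps_{\cq}(U)=\frac12\sin2\theta$ with $0\le\theta<\pi/4$. Each $U\ketbra iU^\dagger$ is then within $\frac12\sin2\theta$ of a diagonal state in operator norm. By Lemma~\ref{lem:round}, it is within $\sin\theta$ of some $\ketbra j$. For pure states, this norm equals the trace distance. The deterministic map $i\mapsto j$ therefore has error at most $\sin\theta$.

Now let $U=\I-2\ketbra u$, where $\ket u$ is the uniform superposition and $d\ge4$ is even. Since $\expval{U}{i}=1-2/d$, we have $\eps_{\cq}\le2/\sqrt d$. Let $S$ be half of the basis. Up to a sign, $U$ sends the uniform superposition on $S$ to the one on its complement, and it fixes every other Fourier vector on $S$. These inputs have the same diagonal, while their outputs have disjoint supports. Thus $\Du\ge\teps\ge1/2$. A unitary cqCRO permutes the basis states up to phases, so it is also a qcCRO, and its distance from $U$ is at least $1/2$.

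\section{Distance and Stability Constants}\label{ap:dist}
\subsection{Proof of the Upper Bound in Theorem~\ref{thm:dist}}
\begin{proof}
Assume $d\ge2$. By duality between the operator norm and the trace norm,
\begin{equation}\label{eq:dual}
\dist(A)=\max\left\{|\tr(A^\dagger X)|\;\middle|\;\norm X_1\le1,\ X_{ii}=0\ \forall i\right\}.
\end{equation}
Fix an optimal $X$. Its singular value decomposition gives
\begin{equation}
X_{ij}=p_iq_j\braket{y_j}{x_i},\qquad \sum_ip_i^2\le1,\qquad\sum_jq_j^2\le1,
\end{equation}
with $p_i,q_j\ge0$ and unit vectors $x_i,y_j\in\mathbb C^d$. We can take $x_i\perp y_i$ for every $i$. This is forced if $p_iq_i\ne0$, and otherwise one of the two vectors is arbitrary.

Let $\zeta$ be a standard complex Gaussian vector, and put
\begin{equation}
g_i=\braket{\zeta}{x_i},\qquad h_i=\braket{\zeta}{y_i},\qquad r_i=\sqrt{|g_i|^2+|h_i|^2}.
\end{equation}
Then $\Ex\,g_i\bar h_j=\braket{y_j}{x_i}$. For each $i$, the variables $g_i,h_i$ are independent standard complex Gaussians. Given $\zeta$, place each $i$ in $S$ independently with probability $|g_i|^2/r_i^2$, and define
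\begin{equation}
a_i=p_ir_i\frac{g_i}{|g_i|}\,\mathbf 1_{i\in S},\qquad
b_i=q_ir_i\frac{h_i}{|h_i|}\,\mathbf 1_{i\notin S}.
\end{equation}
The vectors $a$ and $b$ have disjoint supports, with $\Ex|a_i|^2=p_i^2$ and $\Ex|b_i|^2=q_i^2$. By the Cauchy--Schwarz inequality, the matrix $Y=\Ex\ketbra{a}{b}$ satisfies
\begin{equation}\label{eq:Ybeta}
|\tr(A^\dagger Y)|\le\beta(A)\,\Ex(\norm a\norm b)\le\beta(A).
\end{equation}

Let $f(g,h)=g|g|/\sqrt{|g|^2+|h|^2}$. For all $i,j$,
\begin{equation}\label{eq:Yij}
Y_{ij}=p_iq_j\,\Ex\left[f(g_i,h_i)\overline{f(h_j,g_j)}\right].
\end{equation}
For $i\ne j$, this follows from conditional independence. For $i=j$, the left side is zero. So is the right side, because its integrand changes sign under $g_i\mapsto-g_i$.

For independent standard complex Gaussians $g,h$, the variable $r^2=|g|^2+|h|^2$ has mean $2$. The ratio $|g|^2/r^2$ is uniform on $[0,1]$ and independent of $r$. Therefore
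\begin{equation}
\Ex[f(g,h)\bar g]=2\int_0^1s^{3/2}\,ds=\frac45,\qquad
\Ex|f(g,h)|^2=2\int_0^1s^2\,ds=\frac23 .
\end{equation}
Write $f(g,h)=\frac45g+\xi(g,h)$, so that $\Ex|\xi|^2=\frac23-\frac{16}{25}=\frac2{75}$. The variable $\xi(g_i,h_i)$ is orthogonal in $L^2$ to $g_i$ by construction. It is odd in $g_i$, so it has mean zero and is orthogonal to $h_i$. It is also independent of $\braket{\zeta}{z}$ whenever $z\perp x_i,y_i$. Hence it is orthogonal to $\braket{\zeta}{z}$ for every $z$, and the same holds for $\xi(h_j,g_j)$. The cross terms in Eq.~\eqref{eq:Yij} vanish, leaving
\begin{equation}
Y=\frac{16}{25}X+R,\qquad R_{ij}=p_iq_j\,\Ex\left[\xi(g_i,h_i)\overline{\xi(h_j,g_j)}\right].
\end{equation}
The matrix $R$ is an average of rank-one matrices $\ketbra{a'}{b'}$ with $\Ex\norm{a'}^2\le2/75$ and $\Ex\norm{b'}^2\le2/75$. Thus $\norm R_1\le2/75$. Its diagonal vanishes, since the diagonals of $X$ and $Y$ do. Equations~\eqref{eq:dual} and~\eqref{eq:Ybeta} now give
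\begin{equation}
\beta(A)\ge\frac{16}{25}\dist(A)-\frac2{75}\dist(A)=\frac{46}{75}\dist(A),
\end{equation}
which is part 1.
\end{proof}

\subsection{Proof of the Lower Bounds in Theorem~\ref{thm:dist}}
Suppose that $A\neq0$ is Hermitian and $E_nAE_n=0$ for all $n$. Then $\tr A^2=\tr[A(A-B)]$ for every block-diagonal $B$, and hence
\begin{equation}\label{eq:low}
\dist(A)\ge\tr(A^2)/\norm A_1 .
\end{equation}
Both examples have the form $A=L\Sigma L^\dagger$, where $\Sigma=\I\oplus(-\I)$.

\begin{proof}[Proof of part 2]
Let $\mathbb S$ be the sphere of radius $\sqrt n$ in $\mathbb C^n$. Consider a probability distribution $\{p_i\}$ on finitely many vectors $z_i\in\mathbb S\times\mathbb S\subset\mathbb C^{2n}$, with $\Ex\ketbra z=\I$. Then $L=\sum_i\sqrt{p_i}\ketbra{i}{z_i}$ is an isometry. The matrix $A=L\Sigma L^\dagger$ has zero diagonal, because $\expval{\Sigma}{z_i}=0$. Its nonzero eigenvalues are $\pm1$, so Eq.~\eqref{eq:low} gives $\dist(A)\ge1$.

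Let $a,b$ be unit vectors supported on $S$ and its complement, with phases chosen so that $\mel{a}{A}{b}\ge0$. Then
\begin{equation}\label{eq:betalow}
\begin{split}
\mel{a}{A}{b}&\le\tfrac14\norm{L^\dagger a+\Sigma L^\dagger b}^2
\le\tfrac14\max_{\norm w=1}\big(\norm{E_SLw}+\norm{(\I-E_S)L\Sigma w}\big)^2\\
&\le\tfrac12\max_{\norm w=1}\Ex\max\left\{|\braket{z}{w}|^2,\ |\mel{z}{\Sigma}{w}|^2\right\}.
\end{split}
\end{equation}
The last expression is therefore an upper bound on $\beta(A)$.

We first evaluate this expression for the uniform distribution of $z=(u,v)$ on $\mathbb S\times\mathbb S$. For $w=(w_1,w_2)$, put $g=\braket{u}{w_1}$ and $h=\braket{v}{w_2}$. The inner maximum is $|g|^2+|h|^2+2|\operatorname{Re}(\bar gh)|$. The variables $g,h$ are independent and have uniform phases. The expectation is thus
\begin{equation}
1+\frac4\pi\mu_n^2\norm{w_1}\norm{w_2}\le1+\frac2\pi\mu_n^2,\qquad
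\mu_n=\Ex|\braket{0}{u}|=\frac{\sqrt n\,\Gamma(n)\Gamma(3/2)}{\Gamma(n+1/2)}.
\end{equation}
As $n\to\infty$, $\mu_n^2\to\pi/4$, and the resulting bound $1/2+\mu_n^2/\pi$ tends to $3/4$.

It remains to pass to finite support. For fixed $n$, take finitely supported distributions that converge weakly to the uniform one. Average each over signed permutation matrices acting independently on $u$ and $v$. The averaged distributions have finite support and the same limit, and they satisfy $\Ex\ketbra z=\I$ exactly. The integrand in Eq.~\eqref{eq:betalow} is jointly continuous on a compact set, so its expectation converges uniformly in $w$. Hence $\beta(A)$ can be made smaller than any number above $3/4$.
\end{proof}

\begin{proof}[Proof of part 3]
Let $\mathcal H=\mathbb C^m\otimes\mathbb C^r$ with $r=2^m$, and let $E_n=\ketbra n\otimes\I$. With the operators in Eq.~\eqref{eq:JW}, define the isometries
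\begin{equation}
L_+=\frac1{\sqrt m}\sum_n\ket n\otimes\I,\qquad L_-=\frac1{\sqrt m}\sum_n\ket n\otimes\gamma_n .
\end{equation}
Put $L=(L_+\ \,L_-)$ and $A=L\Sigma L^\dagger=L_+L_+^\dagger-L_-L_-^\dagger$. The diagonal blocks of $A$ are $(\I-\gamma_n^2)/m=0$. The Hermitian operator $\Gamma_S=L_+^\dagger E_SL_-=\frac1m\sum_{n\in S}\gamma_n$ satisfies $\Gamma_S^2=|S|\,\I/m^2$. Hence $\tr A^2=2r-2\tr\Gamma_{[m]}^2=2r(1-1/m)$. Since $\norm A_1\le2r$, Eq.~\eqref{eq:low} gives $\dist(A)\ge1-1/m$. Furthermore,
\begin{equation}
\norm{E_SL}^2=\norm{\begin{pmatrix}|S|\,\I/m&\Gamma_S\\ \Gamma_S&|S|\,\I/m\end{pmatrix}}\le\frac{|S|}m+\frac1{\sqrt m}.
\end{equation}
By the arithmetic--geometric mean inequality,
\begin{equation}
\norm{E_SA(\I-E_S)}\le\norm{E_SL}\norm{(\I-E_S)L}\le\frac12+\frac1{\sqrt m},
\end{equation}
which is the required bound on $\beta(A)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:K}}
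\begin{proof}
We use two standard facts about unitary channels~\cite{AKN}. First, $\frac12\norm{\Ad_U-\Ad_V}_\diamond\le\norm{U-V}$. Second, if this distance is $\sin\varphi$ with $0\le\varphi<\pi/2$, then the spectrum of $U^\dagger V$ lies in an arc of length $2\varphi$. In that case, $\norm{U-V}\le\varphi$ after a change of the global phase of $V$.

For the lower bounds, fix a Hermitian $A$ with $\dist(A)>0$, and let $U=e^{isA}$ with $s\to0^+$. The identity relabeling gives
\begin{equation}
\teps(U)\le\max_S\norm{[e^{isA},E_S]}\le s\beta(A).
\end{equation}
Let $V$ attain $\Du(U)=\sin\varphi$. Comparison with the identity gives $\varphi=O(s)$, so we can arrange that $\norm{U-V}\le\varphi$ and $\norm{V-\I}=O(s)$. The unitary $V$ permutes the projectors $E_n$, and any two of them are at distance $1$. For small $s$, it must therefore be block diagonal. Consequently,
\begin{equation}
\varphi\ge\norm{U-V}\ge\norm{isA-(V-\I)}-O(s^2)\ge s\dist(A)-O(s^2).
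\end{equation}
In particular, $\teps(U)\ge\Du(U)/2>0$ for small $s$, and $\liminf_{s\to0^+}\Du(U)/\teps(U)\ge\dist(A)/\beta(A)$. Parts 2 and 3 of Theorem~\ref{thm:dist} give $K_1\ge4/3$ and $K\ge2$. Together with Theorem~\ref{thm:unitary}, this shows that $K=2$.

For the upper bound on $K_1$, let $\teps(U)=\frac12\sin2\theta<1/2$, and take $V$ and $W$ from Appendix~\ref{ap:uproof}. Write $W^\dagger=e^{iA}$, with $A$ Hermitian and $\norm A\le2\theta$, so that $U=Ve^{iA}$. Equations~\eqref{eq:event} and~\eqref{eq:intertwine} give $\beta(W)=\beta(W^\dagger)\le\sin\theta$. The function $\beta$ is a seminorm bounded by the operator norm, so
\begin{equation}
\beta(A)\le\beta(\sin A)+\norm{A-\sin A}\le\sin\theta+\tfrac43\theta^3 .
\end{equation}
By part 1 of Theorem~\ref{thm:dist}, there is a diagonal $B$ with $\norm{A-B}\le\frac{75}{46}\beta(A)$. We may replace $B$ by its Hermitian part. Then $Ve^{iB}$ is a unitary qcCRO, and
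\begin{equation}
\Du(U)\le\norm{e^{iA}-e^{iB}}\le\norm{A-B}\le\frac{75}{46}\left(\sin\theta+\frac43\theta^3\right)=\frac{75}{46}\,\teps+O(\teps^{\,3}).
\end{equation}
The remainder does not depend on the dimension, so $K_1\le75/46$.
\end{proof}

\end{document}
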